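\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\def\R{\mathbf R}
\def\C{\mathbf C}
\def\M{\mathbf M}
\def\K{\mathcal K^*}
\def\A{\mathcal A}
\def\LL{\mathcal L}
\def\dH{\mathbf{d_H}}
\def\p{\partial}
\def\eps{\varepsilon}
\def\tG{\widetilde G}
\def\tg{\tilde g}
\def\tl{\tilde\lambda}
\DeclareMathOperator{\dist}{dist}

\title[Stable recovery of algebraic domains at any contrast]
{Lipschitz stable recovery of algebraic domains from generalized
polarization tensors at any contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a planar domain bounded by a smooth algebraic oval of degree $d$
through the origin depends in a Lipschitz way on its generalized polarization
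tensors of order at most $d^2+1$. This holds at every conductivity contrast, the
contrast is recovered at the same rate, and the order is optimal up to a constant
factor. The earlier estimate of Ammari, Putinar, Steenkamp and Triki has an
unspecified H\"older exponent and holds at an unspecified contrast. With their
smaller set of tensors we obtain the exponent $1/2$. We also prove H\"older
stability for algebraic domains with corners, from tensors of order at most $8d$,
when the origin is off the algebraic curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a bounded Lipschitz open set $G\subset\R^2$ of conductivity $k\ne1$,
placed in a medium of conductivity one. A harmonic applied potential $h$ produces
the potential $u$ determined by
\[
\nabla\cdot\big(1+(k-1)\chi_G\big)\nabla u=0\ \text{ in }\R^2,\qquad
u-h=O(|x|^{-1})\ \text{ as }|x|\to\infty .
\]
The material enters through the contrast $\lambda=\frac{k+1}{2(k-1)}$. We allow
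complex $k$ with positive real part, which amounts to $|\lambda|>1/2$. With $\nu$
the outward normal, the single layer potential and the Neumann--Poincar\'e operator
are
\begin{align*}
\mathcal S_G[\phi](x)&=\frac1{2\pi}\int_{\p G}\ln|x-y|\,\phi(y)\,d\sigma(y),\\
\K_G[\phi](x)&=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\p G}
\frac{(x-y)\cdot\nu(x)}{|x-y|^2}\,\phi(y)\,d\sigma(y).
\end{align*}
The spectrum of $\K_G$ on $H^{-1/2}(\p G)$ lies in $[-1/2,1/2]$; see
\cite{AK07,KPS}. For polynomials $q$ and $p$ we may therefore put
\[
\phi_q=(\lambda I-\K_G)^{-1}[\p_\nu q],\qquad
\M(\lambda,G;q,p)=\int_{\p G}p\,\phi_q\,d\sigma .
\]
The generalized polarization tensors (GPTs) are the numbers
$\M_{\alpha\beta}(\lambda,G)=\M(\lambda,G;x^\alpha,x^\beta)$ with
$|\alpha|,|\beta|\ge1$. Since $u=h+\mathcal S_G[\phi_h]$, they give the multipole
expansion of $u-h$. We compare two inclusions $(\lambda,G)$ and $(\tl,\tG)$ by
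\[
\eps_{m,n}=\Big(\sum_{1\le|\alpha|\le m,\ 1\le|\beta|\le n}
\big|\M_{\alpha\beta}(\lambda,G)-\M_{\alpha\beta}(\tl,\tG)\big|^2\Big)^{1/2}.
\]

The whole family of GPTs determines the inclusion and its contrast \cite{AK03}.
Ammari and Colbrook recently gave a direct proof for analytic Jordan domains
\cite[Theorem B.4]{AC}. Finite families were studied by Ammari, Putinar, Steenkamp
and Triki, for boundaries that lie on an algebraic curve of degree $d$. They showed
in \cite{APST1} that the GPTs with $|\alpha|\le2d$ and $|\beta|\le d$ determine the
curve, unless $\lambda$ belongs to a discrete set depending on $G$. The result
closest to ours is their stability theorem \cite[Theorem 3.2]{APST2}. For two
smooth algebraic domains with a priori bounds, it states that a given interval of
contrasts contains a value $\lambda=\tl=\lambda^*$ at which
\begin{equation}\label{old}
\dH(\p G,\p\tG)\le C\eps_{2d,d}^{\,\eta}.
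\end{equation}
Here $\dH$ is the Hausdorff distance. The exponent $\eta\in(0,1)$ comes from a
harmonic measure, and $\lambda^*$ may depend on both domains. The nonsmooth case is
left open in \cite{APST2}. In that case one curve can bound several domains, and
\cite[Section 4]{APST1} asks how the GPTs select among them.

There are also general stability principles for problems with finitely many
parameters. C\^arstea \cite{Ca} deduces H\"older stability from analyticity and
uniqueness, with a finite but non-explicit set of measurements. Lipschitz stability
from finitely many measurements is proved in \cite{AS,ASS} under injectivity
conditions on the derivative. These principles do not bound the order of the GPTs in
terms of $d$. Moreover, the parametrization of boundaries by polynomials can lose
rank at reducible polynomials, which the a priori bounds do not exclude.

This paper improves \eqref{old} in three ways.

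(i) Our main result, Theorem \ref{main}, is the Lipschitz estimate
\[
\dH(\p G,\p\tG)+|\lambda-\tl|\le C\eps_{n,n},\qquad n=d^2+1,
\]
for smooth connected boundaries through the origin. No contrast is excluded, and the
contrasts need be neither equal nor known. For boundaries with several components
the estimate holds with an order depending on the a priori bounds. Orders of size
$d^2$ are necessary for Lipschitz stability (Theorem \ref{sharp}). In particular
\eqref{old} is false with $\eta=1$ when $d\ge10$.

(ii) With the same tensors as in \eqref{old}, one can take $\eta=1/2$ at all
contrasts in a given compact set that stay away from a bounded number of points.
These points depend on $G$ and not on $\tG$ (Theorem \ref{half}).

(iii) For Lipschitz algebraic domains with any singular points and any topology,
the GPTs with $|\alpha|\le8d$ and $|\beta|\le2d$ determine the domain itself, with
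H\"older stability and at every contrast. Here the origin must be off the algebraic
curve (Theorem \ref{singular}).

The idea behind (i) is that a polynomial which does not vanish identically on an
algebraic oval has a multiple that agrees there with a nonconstant \emph{harmonic}
polynomial. On harmonic polynomials the GPTs are definite, whatever the contrast, so
no continuation in $\lambda$ is needed. Our constants come from compactness and are
not explicit. As in \cite{APST1,APST2}, the data are the full tensors, and not only
their harmonic combinations.

Section \ref{domains} describes the class of domains and its compactness properties.
Uniqueness and the stability estimates are proved in Section \ref{stability}.
Section \ref{nonsmooth} treats nonsmooth domains, and Section \ref{examples}
constructs the examples that limit the order from below.

\section{Real algebraic domains}\label{domains}

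Let $\R_n[x]$ and $\C_n[x]$ be the spaces of real and complex polynomials of degree
at most $n$ in $x=(x_1,x_2)$. Their dimension is $r_n=(n+1)(n+2)/2$. We write
$\|p\|$ for the Euclidean norm of the coefficients of $p$, and
$V=\{p\in\R_d[x]:p(0)=0\}$.

Fix an integer $d\ge2$, positive numbers $R,M_0,\kappa$, and a compact set
$\Lambda\subset\{\lambda\in\C:|\lambda|>1/2\}$. These are the \emph{a priori data}.
Unless stated otherwise, $C$ and $c$ are positive constants depending only on them.

\begin{definition}
The class $\A$ consists of the nonempty open sets
$G=\operatorname{int}\overline G\subset B_R(0)$ for which some $g\in\R_d[x]$
satisfies
\begin{equation}\label{class}
\|g\|\le M_0,\qquad g=0\ \text{ and }\ |\nabla g|\ge\kappa\ \text{ on }\p G .
\end{equation}
The subclass $\A_0$ consists of those $G$ for which $\p G$ is connected and contains
the origin.
\end{definition}

We always denote by $g$ and $\tg$ such polynomials for $G$ and $\tG$. They need not
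be irreducible. The class $\mathcal G_0^*$ of \cite{APST2} is contained in $\A$. The
proof of \eqref{old} given there follows the boundary as one closed orbit starting
at the origin, so it concerns domains in $\A_0$.

\begin{lemma}\label{geometry}
There is $r_*>0$, depending only on the a priori data, with the following
properties.

{\rm(a)} If $G\in\A$, then $\p G$ is a finite union of analytic Jordan curves, each
a connected component of $\{g=0\}$. Of the two open discs of radius $r_*$ tangent to
$\p G$ at a given point, one lies in $G$ and the other outside. Moreover
\begin{equation}\label{taylor}
|g(x)|\ge\tfrac\kappa2\dist(x,\p G)\quad\text{if }\dist(x,\p G)\le r_* .
\end{equation}

{\rm(b)} If $G,\tG\in\A_0$, then $\dH(\p G,\p\tG)\le C\max_{\p G}|\tg|$.
\end{lemma}

\begin{proof}
(a) Near $y\in\p G$ the set $\{g=0\}$ is an analytic arc with two sides, neither of
which meets $\p G$. Since $G=\operatorname{int}\overline G$, exactly one side lies
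in $G$, so the arc lies in $\p G$. This gives the first assertion. Let $M\ge\kappa$
bound on $B_{R+1}(0)$ the Hessians of all $g\in\R_d[x]$ with $\|g\|\le M_0$, and put
$r_*=\kappa/(2M)$. As in \cite{APST2}, Taylor's formula gives
\[
|g(x)|\ge\kappa|\nu(y)\cdot(x-y)|-\tfrac M2|x-y|^2,\qquad |x-y|\le1 .
\]
So $g$ has no zero in the two discs. Taking $y$ nearest to $x$ yields
\eqref{taylor}.

(b) Put $t=\frac2\kappa\max_{\p G}|\tg|$. Since $\dH\le2R$, we may assume $t<r_*$.
By \eqref{taylor}, the function $\dist(\cdot,\p\tG)$ takes no value in $(t,r_*]$ on
the connected set $\p G$. It vanishes at the origin, so it is at most $t$ on $\p G$.

By (a), the set $\{\dist(\cdot,\p\tG)>t\}$ has two components, a bounded one
$\Omega_-$ and an unbounded one $\Omega_+$. Neither meets $\p G$, and so
$G\cap\Omega_+=\emptyset$. Now $G$ contains a disc of radius $r_*$. Every such disc
meets $\Omega_-\cup\Omega_+$, as one sees by moving from its centre along a normal
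to $\p\tG$. Hence $G$ meets $\Omega_-$, and therefore contains it. For $t<t'<r_*$,
each normal segment of length $2t'$ centred on $\p\tG$ joins $\Omega_-$ to
$\Omega_+$, so it crosses $\p G$. Thus $\dH\le t$.
\end{proof}

For $G\in\A$ and small $\rho\in C^2(\p G)$, put $\gamma_\rho(y)=y+\rho(y)\nu(y)$.
Let $G_\rho$ be the corresponding deformation of $G$, with boundary
$\gamma_\rho(\p G)$. We write $G_j\to G$ in $\A$ if the polynomials $g_j$ converge
to $g$ and $G_j=G_{\rho_j}$ with $\rho_j\to0$ in $C^\infty(\p G)$. We then
abbreviate $\gamma_j=\gamma_{\rho_j}$.

\begin{lemma}\label{compact}
Every sequence in $\A$ has a subsequence converging in $\A$.
\end{lemma}

\begin{proof}
Along a subsequence, $g_j\to g$ and $\p G_j$ tends to a compact set $\Gamma$ in the
Hausdorff distance. On $\Gamma$ we have $g=0$ and $|\nabla g|\ge\kappa$. In a small
box around a point of $\Gamma$, the implicit function theorem shows that the sets
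$\{g_j=0\}$ are graphs converging smoothly to the graph $\{g=0\}$. For large $j$ the
set $\p G_j$ meets the $j$th graph, and so contains it by Lemma \ref{geometry}(a).
Hence $\Gamma$ is a finite union of disjoint smooth Jordan curves, and $\p G_j$ is a
normal graph over $\Gamma$ that tends smoothly to it. Take for $G$ the set of points
off $\Gamma$ that are surrounded by an odd number of these curves.
\end{proof}

We recall some facts on curves \cite{Fu}. Let $P\in\C[x]$ be irreducible of degree
$\delta$. Let $X$ be the compact connected Riemann surface that normalizes the
projective closure of $\{P=0\}$. Its genus is at most
$\pi_\delta=(\delta-1)(\delta-2)/2$. For a divisor $E$, let $\LL(E)$ be the space of
meromorphic functions $F$ with $\operatorname{div}F+E\ge0$. Then
\begin{equation}\label{RR}
\deg E+1-\pi_\delta\le\dim\LL(E)\le\deg E+1\qquad\text{if }\deg E\ge0 .
\end{equation}
The line at infinity cuts out a divisor $H$ of degree $\delta$, and for $n\ge\delta$
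\begin{equation}\label{hilbert}
\C_n[x]\big|_X\subset\LL(nH),\qquad
\dim\C_n[x]\big|_X=r_n-r_{n-\delta}=n\delta+1-\pi_\delta .
\end{equation}
If $G\in\A$ and $\Gamma$ is a component of $\p G$, then by analyticity one
irreducible factor $P$ of $g$ vanishes on $\Gamma$. We denote its Riemann surface by
$X_\Gamma$, and regard $\Gamma$ as a subset of $X_\Gamma$.

When the limit $g$ is reducible, polynomials of size one on $\p G_j$ can have
unbounded coefficients. The next lemma shows that their limits are still rational
functions of bounded degree. Its compactness part is a form of the Bernstein
inequality for algebraic functions; compare \cite{RY}.

\begin{lemma}\label{limits}
Let $G_j\to G$ in $\A$, and let $e_j\in\R_d[x]$ satisfy $\max_{\p G_j}|e_j|=1$. Then
a subsequence of $e_j\circ\gamma_j$ converges in $C^\infty(\p G)$ to a real function
$F$ with $\max|F|=1$. On each component $\Gamma$ of $\p G$, the function $F$ is the
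restriction of a meromorphic function on $X_\Gamma$ with at most $d^2$ poles, counted
with multiplicity.
\end{lemma}

\begin{proof}
It suffices to treat one component $\Gamma$ at a time. Use the coordinates
$z=x_1+ix_2$ and $w=x_1-ix_2$ on $\C^2$, and put $X^\circ=\{P=0,\ \p_wg\ne0\}$. At
real points $|\p_wg|=|\nabla g|/2$, so $\Gamma\subset X^\circ$. Thus $X^\circ$ is
$X_\Gamma$ with finitely many points removed, and $z$ is a local coordinate on it.

Let $U\Subset X^\circ$ be open and connected. Choose $r>0$ so that, for
$(z,w)\in\overline U$, the simple root $w$ is the only root of $g(z,\cdot)$ within
distance $2r$ of $w$. By Rouch\'e's theorem, for large $j$ the polynomial
$g_j(z,\cdot)$ has exactly one root $w_j$ within distance $r$ of $w$. This root is
simple, is holomorphic on $U$, and tends uniformly to $w$. By the choice of $r$, the
map $(z,w)\mapsto(z,w_j)$ is injective on $U$. Put $F_j=e_j(z,w_j)$. If $F_j$ is not
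constant, each solution of $F_j=a$ gives an isolated solution of $g_j=e_j-a=0$. By
B\'ezout's theorem, $F_j$ then takes each value at most $d^2$ times. Letting $U$ grow
slowly with $j$, we may assume that the domains of the $F_j$ exhaust $X^\circ$.

The coordinate $z$ identifies a neighbourhood of $\Gamma$ in $X^\circ$ with a
neighbourhood of $\Gamma$ in the plane. At a point $z\in\gamma_j(\Gamma)$ we have
$g_j(z,\bar z)=0$ with $\bar z$ close to $w$, so $w_j=\bar z$. Hence, for large $j$,
\begin{equation}\label{trace}
e_j\circ\gamma_j=F_j\circ\gamma_j\quad\text{on }\Gamma .
\end{equation}
In particular $|F_j|\le1$ on $\gamma_j(\Gamma)$, so $F_j$ is not the constant $2$ or
$3$. The sets $F_j^{-1}(\{2,3\})$ thus have at most $2d^2$ points. Along a
subsequence they accumulate only on a finite set $Z\subset X_\Gamma$.

By Montel's theorem, a further subsequence converges locally uniformly on the
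connected set $X^\circ\setminus Z$, either to a holomorphic function $F$ or to
$\infty$. The bound on $\gamma_j(\Gamma)$ excludes $\infty$. By the maximum principle
the convergence extends across the points of $Z\cap X^\circ$. Cauchy's estimates and
\eqref{trace} give $e_j\circ\gamma_j\to F$ in $C^\infty(\Gamma)$.

By Hurwitz's theorem, $F$ is constant or takes each value at most $d^2$ times. By
Picard's theorem it has no essential singularity at the removed points. It is
therefore meromorphic on $X_\Gamma$, of degree at most $d^2$.
\end{proof}

\section{Uniqueness and stability estimates}\label{stability}

The order that we need is
\[
n_d=\Big\lfloor\frac{3d^2-3d+2}4\Big\rfloor+1 .
\]
It satisfies $2n_d>d^2+\pi_d$, $n_d\ge d$ and $n_d+d\le d^2+1$.

The adjoint of $\K_G$ maps $1$ to $1/2$. Integrating the equation for $\phi_q$
therefore gives, for every bounded Lipschitz open set,
\begin{equation}\label{mass}
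\M(\lambda,G;q,1)=\frac1{\lambda-1/2}\int_G\Delta q\,dx .
\end{equation}
This vanishes when $q$ is harmonic. So for $q\in\R_m[x]$ and $p\in\R_n[x]$,
\begin{equation}\label{data}
\big|\M(\lambda,G;q,p)-\M(\tl,\tG;q,p)\big|\le\|q\|\,\|p\|\,\eps_{m,n}
\quad\text{if }p(0)=0\text{ or }\Delta q=0 .
\end{equation}

\subsection{Uniqueness}

As in \cite{APST1}, the equation of the boundary is found by solving a linear system.
The following system has no exceptional contrast.

\begin{theorem}\label{unique}
Let $G\in\A$ have connected boundary and let $|\lambda|>1/2$. A polynomial
$e\in\R_d[x]$ vanishes on $\p G$ if and only if
\[
\M(\lambda,G;h,be)=0\quad\text{for all }h,b\in\R_{n_d}[x]\text{ with }\Delta h=0 .
\]
\end{theorem}

The proof uses two lemmas. The first rests on the known spectral representation of
polarization tensors; see \cite{GH}.

\begin{lemma}\label{positive}
Let $G\in\A$, let $h$ be a nonconstant real harmonic polynomial, and let
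$|\lambda|>1/2$.

{\rm(a)} $\M(\lambda,G;h,h)\ne0$.

{\rm(b)} If $\lambda,\tl\in\Lambda$, then
$|\M(\lambda,G;h,h)-\M(\tl,G;h,h)|\ge c\,|\lambda-\tl|\int_G|\nabla h|^2$.

{\rm(c)} The smooth function $\phi_h$ does not vanish identically on any component of
$\p G$.
\end{lemma}

\begin{proof}
On densities in $H^{-1/2}(\p G)$ of mean zero,
$(\phi,\psi)_*=-\int\mathcal S_G[\phi]\,\overline\psi\,d\sigma$ is an equivalent
inner product for which $\K_G$ is self-adjoint \cite{KPS}. By the Riesz
representation theorem there is a real $\psi$ of mean zero such that
$\mathcal S_G[\psi]-h$ is constant on $\p G$, and hence in $G$. The jump relation
gives $\p_\nu h=(\K_G-\frac12I)\psi$. By the spectral theorem,
\[
\M(\lambda,G;h,h)=\big((\lambda I-\K_G)^{-1}(\tfrac12I-\K_G)\psi,\psi\big)_*
=\int_{-1/2}^{1/2}\frac{d\omega(t)}{\lambda-t}
\]
with a positive measure $\omega$. Letting $\lambda\to\infty$ shows that its mass is
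$\int_{\p G}h\,\p_\nu h\,d\sigma=\int_G|\nabla h|^2>0$. Since
$\operatorname{Re}\frac\lambda{\lambda-t}>0$, (a) follows.

From the points of $\Lambda$ the segment $[-1/2,1/2]$ is seen under an angle at most
some $\theta_0<\pi/2$. So the values of $(\lambda-t)^{-1}(\tl-t)^{-1}$ lie in a
sector of opening $2\theta_0<\pi$, and their modulus is bounded below. Integrating
against $\omega$ gives (b).

For (c), let $u=h+\mathcal S_G[\phi_h]$. Its outer and inner normal derivatives are
$(\lambda\pm\frac12)\phi_h$. Put $\Upsilon=1+\frac1{2\lambda}$ in $G$ and
$\Upsilon=1-\frac1{2\lambda}$ outside. Then $u$ and $\Upsilon\p_\nu u$ are continuous
across $\p G$, and $\operatorname{Re}\Upsilon>0$. Suppose $\phi_h=0$ on a component
of $\p G$, and let $\Omega$ be the region it encloses. Green's formula gives
$\int_\Omega\Upsilon|\nabla u|^2=0$, so $u$ is constant in $\Omega$. Uniqueness in
the Cauchy problem carries this across each component of $\p G$ in turn. So $u$ is
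constant in $\R^2$, which contradicts $u-h\to0$ at infinity.
\end{proof}

The second lemma is the algebraic step announced in the introduction.

\begin{lemma}\label{multiple}
Let $G\in\A$ and let $\Gamma$ be a component of $\p G$. Let $F\not\equiv0$ be
meromorphic on $X_\Gamma$ with at most $d^2$ poles, and real-valued on $\Gamma$. Then
there are $b,h\in\R_{n_d}[x]$, with $h$ harmonic and nonconstant, such that $bF=h$ on
$\Gamma$.
\end{lemma}

\begin{proof}
Write $n=n_d$. Let $\delta\le d$ be the degree of the curve and $E$ the polar divisor
of $F$. By \eqref{RR}, the space $\LL(nH+E)$ has dimension at most $n\delta+d^2+1$.
By \eqref{hilbert}, it contains $F\cdot\C_n[x]|_{X_\Gamma}$, of dimension
$n\delta+1-\pi_\delta$. It also contains the restrictions of the complex harmonic
polynomials of degree at most $n$ that vanish at the origin. These restrictions form
a space of dimension $2n$, by the maximum principle inside $\Gamma$.

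Since $2n>d^2+\pi_\delta$, the two subspaces have a nonzero common element $bF=h$. As
$F$ is real on $\Gamma$, the real parts of $b$ and $h$ satisfy the same identity
there, and so do the imaginary parts. In one of the two cases the harmonic polynomial
is nonzero. It vanishes at the origin, so it is nonconstant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
The condition is clearly necessary. If $e\not\equiv0$ on $\p G$, then Lemma
\ref{multiple} applies to $F=e\in\LL(dH)$. Lemma \ref{positive}(a) gives
$\M(\lambda,G;h,be)=\M(\lambda,G;h,h)\ne0$.
\end{proof}

\subsection{Stability estimates}

Our main result is the following.

\begin{theorem}\label{main}
{\rm(i)} Let $n=n_d$. For all $G,\tG\in\A_0$ and all $\lambda,\tl\in\Lambda$,
\begin{equation}\label{lip}
\dH(\p G,\p\tG)+|\lambda-\tl|\le C\eps_{n,n+d}.
\end{equation}

{\rm(ii)} There is an integer $n$, depending only on the a priori data, such that
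\eqref{lip} holds for all $G,\tG\in\A$ and all $\lambda,\tl\in\Lambda$.
\end{theorem}

For the tensors used in \cite{APST2} we prove the following estimate.

\begin{theorem}\label{half}
There is an integer $N$, depending only on the a priori data, with the following
property. For each $G\in\A_0$ there are a number $s(G)>0$ and a set
$\Sigma(G)\subset\C$ of at most $N$ points such that
\[
\dH(\p G,\p\tG)+|\lambda-\tl|\le
\frac C{\vartheta^N}\min\Big\{\eps_{2d,d}^{1/2},\ \frac{\eps_{2d,d}}{s(G)}\Big\},
\qquad\vartheta=\min\{1,\dist(\lambda,\Sigma(G))\},
\]
for all $\tG\in\A_0$, $\lambda\in\Lambda\setminus\Sigma(G)$ and $\tl\in\Lambda$.
\end{theorem}

An interval of length $l$ in $\Lambda$ contains a point $\lambda^*$ at distance at
least $l/(2N+2)$ from $\Sigma(G)$. So \eqref{old} holds on $\A_0$ with $\eta=1/2$ and
with $\lambda^*$ independent of $\tG$. It holds with $\eta=1$ if the constant may
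depend on $G$.

Both proofs have two steps. We first bound $\tg$ on $\p G$, and then deduce the
bounds on the boundary and on the contrast. We begin with the dependence of the GPTs
on the shape.

\begin{lemma}\label{smooth}
Let $G\in\A$ and let $q,p$ be polynomials. For $|\lambda|>1/2$ and $\rho$ near $0$ in
$C^2(\p G)$, the density $\phi_q$ of $G_\rho$, pulled back by $\gamma_\rho$, is a
smooth function of $(\lambda,\rho)$ with values in $L^2(\p G)$. In particular
$\M(\lambda,G_\rho;q,p)$ is smooth. For each $\mu_2<2$, the operators
$(I-\mu\K_G)^{-1}$ are bounded on $L^2(\p G)$ uniformly for $G\in\A$ and
$|\mu|\le\mu_2$.
\end{lemma}

\begin{proof}
Parametrize a component of $\p G$ by arclength $s$, and let $x(s)$ be the
corresponding point of $\p G_\rho$, with normal $\nu_\rho(s)$. Near the diagonal write
$x(t)-x(s)=(t-s)x'(s)+(t-s)^2Y(s,t)$, where
$Y=\int_0^1(1-\tau)x''(s+\tau(t-s))\,d\tau$. The kernel of the pulled back operator is
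\[
-\frac1{2\pi}\,\frac{Y(s,t)\cdot\nu_\rho(s)}{|x'(s)+(t-s)Y(s,t)|^2}\,|x'(t)| .
\]
This is a smooth function of $\rho\in C^2$ with values in the bounded kernels. The
same is clear away from the diagonal. The operator is compact on $L^2$ and its
eigenvalues lie in $[-1/2,1/2]$. So its resolvent exists and is smooth in
$(\lambda,\rho)$. The uniform bound now follows from Lemma \ref{compact}.
\end{proof}

The first step is a uniform version of Theorem \ref{unique}.

\begin{proposition}\label{coercive}
Let $n=n_d$. For all $G\in\A$ with connected boundary, $\lambda\in\Lambda$ and
$e\in\R_d[x]$,
\[
\max_{\p G}|e|\le C\sup\big\{|\M(\lambda,G;h,be)|:\
h,b\in\R_n[x],\ \Delta h=0,\ \|h\|,\|b\|\le1\big\}.
\]
The same holds for all $G\in\A$, with an integer $n$ depending only on the a priori
data.
\end{proposition}

\begin{proof}
Suppose the first assertion fails. Then there are $G_j,\lambda_j,e_j$ with
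$\max_{\p G_j}|e_j|=1$ for which the supremum tends to zero. By Lemmas \ref{compact}
and \ref{limits} we may assume that $G_j\to G$, $\lambda_j\to\lambda$ and
$e_j\circ\gamma_j\to F\not\equiv0$. By Lemma \ref{smooth},
\begin{equation}\label{annihilate}
\int_{\p G}bF\,\phi_h\,d\sigma=0
\end{equation}
for all $b,h\in\R_n[x]$ with $h$ harmonic. The boundary $\p G$ is connected, so Lemma
\ref{multiple} provides such a pair with $bF=h$ on $\p G$ and $h$ nonconstant. This
contradicts Lemma \ref{positive}(a).

If the second assertion fails, we choose $G_j,\lambda_j,e_j$ so that the supremum
with $n=j$ is less than $1/j$. Then \eqref{annihilate} holds for $h=x_1$ and all
polynomials $b$, so $F\phi_{x_1}=0$. On some component of $\p G$ the analytic
function $F$ has only finitely many zeros. There $\phi_{x_1}\equiv0$, which
contradicts Lemma \ref{positive}(c).
\end{proof}

The next proposition recovers the contrast.

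\begin{proposition}\label{contrast}
For all $G,\tG\in\A$ and $\lambda,\tl\in\Lambda$,
\[
|\lambda-\tl|\le C\Big(\max_{\p G}|\tg|+\dH(\p G,\p\tG)+\eps_{1,1}\Big).
\]
\end{proposition}

\begin{proof}
Otherwise there are sequences, with $\lambda_j\ne\tl_j$, for which the sum $t_j$ in
parentheses is $o(|\lambda_j-\tl_j|)$. Then $t_j\to0$. By Lemma \ref{compact} we may
assume that $G_j=G_{\rho_j}$ and $\tG_j=G_{\tilde\rho_j}$ converge to the same set
$G$, with limit polynomials $g$ and $\tg$. Since $\tg_j\circ\tilde\gamma_j=0$,
\[
\tg_j\circ\gamma_j=(\rho_j-\tilde\rho_j)\int_0^1\nu\cdot\nabla\tg_j
\big(\tilde\gamma_j+\tau(\gamma_j-\tilde\gamma_j)\big)\,d\tau .
\]
The integral converges in $C^2(\p G)$ to $\p_\nu\tg$, whose modulus is at least
$\kappa$. By Lemma \ref{limits},
$\|\tg_j\circ\gamma_j\|_{C^2}=O(\max_{\p G_j}|\tg_j|)$. Hence
$\|\rho_j-\tilde\rho_j\|_{C^2}=O(t_j)$, and Lemma \ref{smooth} gives
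\[
\M(\tl_j,G_j;x_1,x_1)=\M(\tl_j,\tG_j;x_1,x_1)+O(t_j)
=\M(\lambda_j,G_j;x_1,x_1)+O(t_j).
\]
The area of $G_j$ is at least $\pi r_*^2$. So Lemma \ref{positive}(b) yields
$|\lambda_j-\tl_j|=O(t_j)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be as in Proposition \ref{coercive}. Since $\tg$ vanishes on $\p\tG$, we have
$\M(\tl,\tG;h,b\tg)=0$ for all $h$ and $b$. We apply \eqref{data} and Proposition
\ref{coercive} with $e=\tg$, and then exchange the two domains. This gives
\begin{equation}\label{small}
\max_{\p G}|\tg|+\max_{\p\tG}|g|\le C\eps_{n,n+d}.
\end{equation}
Part (i) follows from Lemma \ref{geometry}(b) and Proposition \ref{contrast}.

For (ii), we claim that there is an integer $j$, depending only on the a priori data,
such that $\eps_{1,j}<1/j$ implies $\dH(\p G,\p\tG)\le r_*$. If not, Lemmas
\ref{compact} and \ref{smooth} give $G,\tG\in\A$ and $\lambda,\tl\in\Lambda$ with
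$\dH\ge r_*$ and $\eps_{1,j}=0$ for all $j$. We now argue as in
\cite[Theorem B.4]{AC}. By \eqref{data}, the measures $\phi_{x_1}d\sigma$ of the two
inclusions have the same moments, so they are equal. By Lemma \ref{positive}(c), each
component $\Gamma$ of $\p G$ then has an arc in $\p\tG$. By analyticity $\tg=0$ on
$\Gamma$, so $\Gamma\subset\p\tG$ by Lemma \ref{geometry}(a). By symmetry
$\p G=\p\tG$, and this contradiction proves the claim.

Increase $n$ so that $n\ge j$. If $\eps_{n,n+d}\ge1/j$, then
$\dH\le2Rj\,\eps_{n,n+d}$. Otherwise $\dH\le r_*$, and \eqref{taylor} and
\eqref{small} give $\dH\le C\eps_{n,n+d}$. Proposition \ref{contrast} completes the
proof.
\end{proof}

The proof of Theorem \ref{half} takes from \cite{APST1,APST2} the use of multiples of
$g$ as test polynomials and of holomorphy in $\mu=1/\lambda$. The gain comes from
continuing a matrix that depends on $G$ alone, in place of the difference of the
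data.

\begin{proof}[Proof of Theorem \ref{half}]
Since $\p G$ is connected, we may choose the sign of $g$ so that
$\p_\nu g=|\nabla g|$. Take a singular value decomposition of the restriction map
from $V$ to $L^2(\p G,|\nabla g|d\sigma)$. It gives an orthonormal basis $(v_i)$ of
$V$ whose restrictions are orthogonal, with norms $s_1\ge\dots\ge s_r>0$ and $s_i=0$
for $i>r$. Put $s(G)=s_r$ and $p_i=v_i/s_i$. For $i,l\le r$ define
\[
A_{il}(\mu)=\int_{\p G}p_l\,(I-\mu\K_G)^{-1}\big[|\nabla g|\,p_i\big]\,d\sigma .
\]
Then $A(0)=I$. Since $\p_\nu(gp_i)=|\nabla g|p_i$ on $\p G$, we have
$A_{il}(1/\lambda)=\lambda\,\M(\lambda,G;gp_i,p_l)$.

Fix $\mu_0<\mu_1<\mu_2<2$ with $|\lambda|^{-1}\le\mu_0$ on $\Lambda$. By Lemma
\ref{smooth}, $A$ is holomorphic and $\|A\|\le C$ for $|\mu|\le\mu_2$. Let $A^{(j)}$
be the leading $j\times j$ block of $A$, and put $\Phi=\prod_{j\le r}\det A^{(j)}$.
Then $\Phi(0)=1$ and $|\Phi|\le C$. By Jensen's formula, $\Phi$ has at most $N$ zeros
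$z_i$ in $|\mu|<\mu_1$, counted with multiplicity, where $N$ depends only on the a
priori data. Set $\Sigma(G)=\{1/z_i\}$.

Divide $\Phi$ by the Blaschke product of these zeros for the disc $|\mu|<\mu_1$. The
quotient $\Phi_1$ has no zero there, and $|\Phi_1|\le C$, $|\Phi_1(0)|\ge1$.
Harnack's inequality for $\ln(C/|\Phi_1|)$ gives $|\Phi_1|\ge c$ on $|\mu|\le\mu_0$.
Thus $|\Phi(1/\lambda)|\ge c\prod_i|\lambda^{-1}-z_i|\ge c\,\vartheta^N$. By Cramer's
rule,
\begin{equation}\label{inverse}
\|A^{(j)}(1/\lambda)^{-1}\|\le C\vartheta^{-N},\qquad1\le j\le r .
\end{equation}

Write $\eps=\eps_{2d,d}$. As $\tg\in V$ and $\|\tg\|\le M_0$, we have
$\tg=\sum_{l\le r}\xi_lp_l$ on $\p G$ with $|\xi_l|\le M_0s_l$. Since
$\M(\tl,\tG;gv_i,\tg)=0$, inequality \eqref{data} gives
\[
|(A(1/\lambda)\xi)_i|=|\lambda|\,s_i^{-1}|\M(\lambda,G;gv_i,\tg)|\le C\eps/s_i .
\]
Using \eqref{inverse} with $j=r$, we get $|\xi|\le C\vartheta^{-N}\eps/s(G)$.

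Next suppose $\eps>0$, and let $j\ge0$ be the number of indices with
$s_i\ge\eps^{1/2}$. Split $\xi=(\xi',\xi'')$ after the $j$th entry. Then
$|\xi''|\le C\eps^{1/2}$. The first $j$ rows give
$|A^{(j)}(1/\lambda)\xi'|\le C\eps^{1/2}+C|\xi''|$. So \eqref{inverse} yields
$|\xi|\le C\vartheta^{-N}\eps^{1/2}$.

Lemmas \ref{compact} and \ref{limits} show, by contradiction, that
$\max_{\p G}|e|\le C\|e\|_{L^2(\p G)}$ for all $G\in\A$ and $e\in\R_d[x]$. Hence
$\max_{\p G}|\tg|\le C|\xi|$. Finally $\eps$ and $s(G)$ are bounded by $C$, so
$\eps_{1,1}\le C\min\{\eps^{1/2},\eps/s(G)\}$. We conclude by Lemma
\ref{geometry}(b) and Proposition \ref{contrast}.
\end{proof}

We do not know whether $\Sigma(G)$ can be dispensed with in Theorem \ref{half}, nor
whether $1/2$ is the best uniform exponent for these tensors.

\section{Nonsmooth algebraic domains}\label{nonsmooth}

We now drop the lower bound on $|\nabla g|$. Let $\mathcal B$ be the class of
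Lipschitz open sets $G\subset B_R(0)$ for which some $g\in\R_d[x]$ satisfies
\[
\|g\|\le M_0,\qquad g=0\ \text{ on }\p G,\qquad|g(0)|\ge\kappa .
\]
This allows polygons, sectors, crescents and unions of overlapping discs. No bound on
the Lipschitz character is imposed. The last condition keeps the origin off the
curve, as in \cite{LP}; the papers \cite{APST1,APST2} place it on the curve.

\begin{theorem}\label{singular}
There is $\eta\in(0,1]$, depending only on $d$, such that for all
$G,\tG\in\mathcal B$ and $\lambda,\tl\in\Lambda$,
\[
|G\triangle\tG|+|G|\,|\lambda-\tl|\le C\eps_{8d,2d}^{\,\eta}.
\]
Suppose also that each disc of radius $r\le c_0$ centred on the boundary of either
set meets both that set and its complement in area at least $c_0r^2$. Then
$\dH(\p G,\p\tG)\le C'\eps_{8d,2d}^{\,\eta/2}$, where $C'$ also depends on $c_0$.
\end{theorem}

In particular, these tensors distinguish the different domains bounded by one curve.
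This answers the selection question of \cite{APST1} when the origin is off the curve.

The theorem reduces to a moment problem. For $D\ge2$, let $\mathcal F_D$ be the set
of functions $f:\R^2\to[-1,1]$, taken up to null sets, that vanish outside
$\overline{B_R(0)}$ and are locally constant on $\{Q\ne0\}$ for some nonzero
$Q\in\R_D[x]$.

\begin{proposition}\label{moments}
There are $\eta=\eta(D)\in(0,1]$ and $C=C(D,R)$ such that
\[
\|f\|_{L^1}\le C\max_{|\alpha|\le4D-3}\Big|\int x^\alpha f\,dx\Big|^\eta
\qquad\text{for all }f\in\mathcal F_D .
\]
\end{proposition}

Lasserre and Putinar \cite{LP} recover the curve from finitely many moments. Putinar
\cite{Pu} proves H\"older stability at sets defined by a single polynomial
inequality. For a general $f\in\mathcal F_D$, no polynomial need have the sign of
$f$. We therefore apply the classical device of matching signs (see \cite{SY} for
piecewise algebraic functions of one variable) to the \emph{jumps} of $f$. This takes
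two lemmas.

Let $P$ be irreducible in $\R[x]$, of degree $\delta\le D$, with infinitely many real
zeros. It is then irreducible over $\C$. Complex conjugation acts on its Riemann
surface $X$, and we write $X(\R)$ for the set of fixed points.

\begin{lemma}\label{sign}
Let $T\subset X(\R)$ have at most $D\delta$ points and contain the real points at
infinity. Let $s:X(\R)\setminus T\to\{\pm1\}$ be locally constant. Then some
$W\in\R_{2D+2\delta-2}[x]$ satisfies $sW\ge0$ on $X(\R)\setminus T$, with equality at
only finitely many points.
\end{lemma}

\begin{proof}
By a theorem of Witt \cite{Wi}, some real rational function $F$ on $X$ has sign $s$
on $X(\R)\setminus T$. Here is a short argument. Take a smooth function on $X(\R)$ of
sign $s$ whose zeros are simple and are exactly the points where $s$ changes. Since
$X(\R)$ embeds as a compact nonsingular algebraic subset of a Euclidean space, this
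function can be approximated in $C^1$ by rational functions without real poles. A
small correction by interpolation makes the approximant vanish at the same points,
and it then has the required sign.

It remains to control the degree. The divisor of $F$ is invariant under conjugation.
So it can be written $E_0+E+\overline E$, where $E_0$ is the sum of the real points
at which $F$ has odd order. These points lie in $T$, so $\deg E\ge-D\delta/2$ and
\[
\deg(E+DH)\ge D\delta/2\ge\pi_\delta .
\]
By \eqref{RR} there is a nonzero $U\in\LL(E+DH)$. Put
$U^*(\zeta)=\overline{U(\bar\zeta)}$ and $F_1=FUU^*$. Then $F_1\in\LL(2DH)$, and
$F_1=F|U|^2$ on $X(\R)$.

Let $\ell=2D+\delta-1$. By \eqref{RR} and \eqref{hilbert}, the space $\C_\ell[x]|_X$
has codimension at most $\pi_\delta$ in $\LL(\ell H)$. Since
$r_{\delta-1}>\pi_\delta$, there are a nonzero $b\in\C_{\delta-1}[x]$ and
$b_1\in\C_\ell[x]$ with $bF_1=b_1$ on $X$. As $\deg b<\delta$, the polynomial $b$ has
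finitely many zeros on $X$. Take $W=\operatorname{Re}(\bar b\,b_1)$, which equals
$|b|^2F_1$ at the real points.
\end{proof}

\begin{lemma}\label{marginal}
Let $f\in\mathcal F_D$ be nonzero. There is $p\in\R_{4D-3}[x]$ such that the function
$x_1\mapsto\int fp\,dx_2$ is nonnegative outside a finite set and has a positive
lower bound on some interval.
\end{lemma}

\begin{proof}
We may take $Q$ squarefree. At a point of $\{Q=0,\ \p_2Q\ne0\}$, let $J$ be the value
of $f$ just below the curve minus its value just above. The function $J$ is locally
constant on this set. For all but finitely many $x_1$, the polynomial $Q(x_1,\cdot)$
is nonzero and has simple roots. For these $x_1$ and any polynomial $v$,
\begin{equation}\label{jumps}
\int f\,\p_2v\,dx_2=\sum_{x_2\in\R:\ Q(x_1,x_2)=0}J(x)\,v(x).
\end{equation}
Since $f$ is nonzero and has compact support, $J\ne0$ on an arc of $\{P=0\}$ for some
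irreducible factor $P$ of $Q$. Write $Q=PQ_1$ and $\delta=\deg P$.

Let $T$ consist of the points of $X(\R)$ that lie at infinity or at which $\p_2Q=0$.
As $\p_2Q$ is a nonzero element of $\LL((D-1)H)$, there are at most
$\delta+(D-1)\delta=D\delta$ of them. Off $T$ we have $Q_1\p_2P=\p_2Q\ne0$. Define
$s=\operatorname{sign}(JQ_1)$ where $J\ne0$, and $s=1$ where $J=0$. Let $W$ be given
by Lemma \ref{sign} and put $v=Q_1W$. Its degree is at most $3D+\delta-2\le4D-2$.

In \eqref{jumps} the terms with $Q_1=0$ vanish and those with $P=0$ are nonnegative.
On a piece of the chosen arc, which is a graph over an interval, $Jv$ has a positive
lower bound. So $p=\p_2v$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moments}]
By scaling we take $R=1$. Moments need not be semialgebraic functions of $Q$, so we
construct a semialgebraic lower bound for them. We use cylindrical decomposition,
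Hardt's triviality theorem and the Tarski--Seidenberg theorem \cite{BCR}.

By Hardt's theorem there are semialgebraic sets
$S_1,\dots,S_L\subset\R_D[x]\times\R^2$ whose nonempty fibres $S_i(Q)$ are, for each
$Q$, the distinct components of $\{Q\ne0\}$. Let $\Theta$ be the set of
$\theta=(Q,a)$, with $\|Q\|=1$ and $a\in[-1,1]^L$, for which
$f_\theta=\sum a_i\chi_{S_i(Q)}$ vanishes outside the closed unit disc. The set
$\Theta$ and the map $(\theta,x)\mapsto f_\theta(x)$ are semialgebraic, and the
$f_\theta$ exhaust $\mathcal F_D$.

For $f=f_\theta$ or $f=f_\theta-f_{\theta'}$, put
\[
[f]=\sup\{t\ge0:\ |f|\ge t\text{ on some open disc of radius }t\}.
\]
This is semialgebraic in the parameters. If $t>[f]$, each point where $|f|\ge t$ is
within distance $t$ of the curve $\{Q=0\}$, or $\{QQ'=0\}$ in the second case. The
$t$-neighbourhood of a curve of degree at most $2D$ meets the unit disc in area at
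most $C(D)t$ \cite{Wo}. Hence
\begin{equation}\label{proxy}
\pi[f]^3\le\|f\|_{L^1}\le C_1[f],\qquad C_1=C_1(D).
\end{equation}

Let $\mathcal P$ be the set of $p\in\R_{4D-3}[x]$ with $|p|\le1$ on the unit disc,
and let $m(\theta)=\sup_{p\in\mathcal P}|\int f_\theta p|$. The integral
$\int f_\theta p\,dx_2$ is semialgebraic in $(\theta,p,x_1)$. Indeed, it is a sum of
integrals of polynomials over boundedly many intervals with semialgebraic endpoints.
Call $t\ge0$ admissible for $\theta$ if, for some $p\in\mathcal P$, this integral is
nonnegative for a dense set of $x_1$ and is at least $t$ on an interval of length $t$.
Let $\Psi(\theta)$ be the supremum of $t^2$ over the admissible $t$. Then $\Psi$ is
semialgebraic. A dense semialgebraic subset of $\R$ has finite complement, so
$\Psi\le m$. By Lemma \ref{marginal}, $\Psi(\theta)>0$ whenever $f_\theta\ne0$.

By \eqref{proxy}, $m(\theta)\ge m(\theta')-C_1[f_\theta-f_{\theta'}]$. Therefore
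\[
m(\theta)\ge\Psi^*(\theta):=\sup_{\theta'\in\Theta}
\big(\Psi(\theta')-C_1[f_\theta-f_{\theta'}]\big).
\]
For $0<t\le1$ let $\omega(t)=\inf\{\Psi^*(\theta):[f_\theta]\ge t\}$. The set is
nonempty, as the indicator function of the unit disc shows. The function $\omega$ is
semialgebraic and nondecreasing.

We claim that $\omega(t)>0$. Take a minimizing sequence $\theta_j$ with $Q_j\to Q$.
On each compact connected subset of $\{Q\ne0\}$, the function $f_{\theta_j}$ is
constant for large $j$. So a subsequence converges almost everywhere, and in $L^1$, to
some $f_{\theta'}$. By \eqref{proxy}, $\|f_{\theta'}\|_{L^1}\ge\pi t^3$ and
$[f_{\theta_j}-f_{\theta'}]\to0$. Hence $\omega(t)\ge\Psi(\theta')>0$.

A positive semialgebraic function of one variable is bounded below near $0$ by a
power of the variable. So $\omega(t)\ge c\,t^{1/\eta}$ on $(0,1]$, with $c$ and
$\eta\in(0,1]$ depending only on $D$. Thus $m(\theta)\ge c[f_\theta]^{1/\eta}$, and
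\eqref{proxy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
The polynomial $p=1-g\tg/(g(0)\tg(0))$ has degree at most $2d$ and norm at most $C$.
It vanishes at the origin and equals $1$ on $\p G\cup\p\tG$. Put
\[
f=\frac{\chi_G}{\lambda-1/2}-\frac{\chi_{\tG}}{\tl-1/2}.
\]
By \eqref{mass} and \eqref{data}, $|\int f\Delta q|\le C\|q\|\eps_{8d,2d}$ for
$q\in\R_{8d}[x]$. The Laplacian maps $\R_{8d}[x]$ onto $\R_{8d-2}[x]$. So all moments
of $f$ of order at most $8d-2$ are bounded by $C\eps_{8d,2d}$.

After division by a constant, the real and imaginary parts of $f$ belong to
$\mathcal F_{2d}$, with $Q=g\tg$. Proposition \ref{moments} gives
$\|f\|_{L^1}\le C\eps_{8d,2d}^\eta$. We have $|f|\ge c$ on $G\triangle\tG$ and
$|f|\ge c|\lambda-\tl|$ on $G\cap\tG$. As $\Lambda$ is bounded, the first estimate
follows.

If $y\in\p G$ is at distance $t>0$ from $\p\tG$, then $B_t(y)$ lies in $\tG$ or in
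its complement. So $|G\triangle\tG|\ge c_0\min\{t,c_0\}^2$. Since $t\le2R$, the
second estimate follows by symmetry.
\end{proof}

\section{Examples showing that the order is optimal}\label{examples}

Theorem \ref{main}(i) uses two orders whose sum is $2n_d+d$, about $3d^2/2$. Domains
close to a disc show that this is within a factor $6$ of the best possible.

\begin{theorem}\label{sharp}
Assume that $\A_0$ contains a disc $G\Subset B_R(0)$ whose polynomial $g$ satisfies
the inequalities in \eqref{class} strictly. If $m+n<(d-1)(d+4)/4$, then there are
pairs of distinct domains $G_j,\tG_j\in\A_0$ such that
\[
\frac{\sup_{\lambda=\tl\in\Lambda}\eps_{m,n}}{\dH(\p G_j,\p\tG_j)}\longrightarrow0,
\]
where $\eps_{m,n}$ is computed for the pair $G_j,\tG_j$. In particular this happens
for $(m,n)=(2d,d)$ whenever $d\ge10$.
\end{theorem}

\begin{proof}
Let $\mathcal M_\lambda(\rho)$ be the vector of GPTs of $G_\rho$ with
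$|\alpha|\le m$ and $|\beta|\le n$. By Lemma \ref{smooth} it is smooth in
$(\lambda,\rho)$. We first show that $\mathcal M_\lambda'(0)a=0$ if the Fourier
coefficients of $a$ of index $|\ell|\le m+n$ vanish.

Let $\zeta$ be the complex coordinate centred at the centre of $G$. Each entry of
$\mathcal M_\lambda$ is a linear combination of the numbers
$\M(\lambda,G_\rho;\zeta^i\bar\zeta^{i'},\zeta^l\bar\zeta^{l'})$ with $i+i'\le m$ and
$l+l'\le n$. Rotating $G_\rho$ by an angle $\varphi$ multiplies such a number by
$\exp(\mathrm i\ell\varphi)$, where $\ell=i-i'+l-l'$. Its derivative $L$ at $\rho=0$
therefore satisfies $L[a(\cdot-\varphi)]=\exp(\mathrm i\ell\varphi)L[a]$. Averaging in
$\varphi$ shows that $L[a]$ is a multiple of the Fourier coefficient of $a$ of index
$-\ell$, as required.

By the implicit function theorem, each $v\in V$ near $g$ vanishes on a normal graph
$\rho(v)$ over $\p G$. The map $v\mapsto\rho(v)\in C^2(\p G)$ is smooth, and
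$G_{\rho(v)}\in\A_0$. The polynomials that are irreducible over $\C$ and of degree
exactly $d$ form a Zariski open subset of $V$. It contains $x_2-x_1^d$, so it is
dense. Choose such polynomials $g_j\to g$, and put $\rho_j=\rho(g_j)$ and
$G_j=G_{\rho_j}$. For $e\in V$,
\[
\rho'(g_j)e=-\frac{e\circ\gamma_j}{\nu\cdot(\nabla g_j\circ\gamma_j)} .
\]
By B\'ezout's theorem this vanishes only for $e\in\R g_j$. So the range of
$\rho'(g_j)$ has dimension $r_d-2$. The hypothesis says that $r_d-2>2(m+n)+1$. Hence
there is $e_j\in V$ with $\max_{\p G_j}|e_j|=1$ such that $a_j=\rho'(g_j)e_j$ has no
Fourier mode of index $|\ell|\le m+n$. By Lemma \ref{limits}, the $a_j$ are bounded
in $C^2$. Consequently
\[
\mathcal M_\lambda'(\rho_j)a_j
=\big(\mathcal M_\lambda'(\rho_j)-\mathcal M_\lambda'(0)\big)a_j\longrightarrow0
\]
uniformly in $\lambda\in\Lambda$.

Let $\tG_j$ correspond to $\tg_j=g_j+\tau_je_j$. If $\tau_j>0$ is chosen small enough
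for each $j$, then $\tG_j\in\A_0$ and $\sup_\lambda\eps_{m,n}=o(\tau_j)$. On the
other hand, $\tg_j$ vanishes on $\p\tG_j$, has modulus $\tau_j$ at a point of
$\p G_j$, and has gradient at most $C$ on $B_R(0)$. So
$\dH(\p G_j,\p\tG_j)\ge c\tau_j$.
\end{proof}

For suitable a priori data these examples also lie in the class $\mathcal G_0^*$ of
\cite{APST2}. One starts from $g=(x_1^2+x_2^2-2x_1)(x_1+1)^{d-2}$ and divides $g_j$
and $\tg_j$ by their coefficients of $x_1^d$, which tend to $1$. For small $\tau_j$
both polynomials are irreducible, so they generate the ideals of the two boundaries.

\end{document}
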